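\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ol}{\overline}
\newcommand{\ka}{\kappa}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convex curvature flow by local estimates]
{Curvature flow of convex hypersurfaces in hyperbolic space by local estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of L.~Xiao's theorem on the existence and convergence of the modified general curvature flow of convex hypersurfaces in hyperbolic space with a given asymptotic boundary. The proof combines one local curvature estimate with an approximation that has no boundary. We also show that a transversality condition, implicit in the original proof, cannot be omitted from the estimates that are uniform in time.
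\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_0$ be a complete locally strictly convex hypersurface in $\HH^{n+1}$ with asymptotic boundary $\Gamma$, and let $\sigma\in(0,1)$. The modified general curvature flow (MGCF) of \cite{X11} is
\begin{equation}\label{flow}
\dot X=(f(\ka[\Sigma(t)])-\sigma)N,\qquad \Sigma(0)=\Sigma_0,\qquad \partial\Sigma(t)=\Gamma ,
\end{equation}
where $N$ is the hyperbolic unit normal and $\ka_1\ge\dots\ge\ka_n$ are the hyperbolic principal curvatures. We work in the half-space
\[
\HH^{n+1}=\{(x,z):x\in\R^n,\ z>0\},\qquad ds^2=z^{-2}(|dx|^2+dz^2).
\]
Here $\Gamma=\partial\Omega\times\{0\}$ for a bounded smooth domain $\Omega$. Hypersurfaces are connected, and $N$ points into the region of the complement that is unbounded in $\R^{n+1}$.

The function $f$ is smooth and symmetric on the cone $K=\{\lambda\in\R^n:\text{all }\lambda_i>0\}$, is continuous on $\ol K$, and satisfies
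\begin{gather}
f_i:=\partial f/\partial\lambda_i>0\ \text{ and $f$ is concave in }K,\label{f1}\\
f>0\ \text{ in }K,\qquad f=0\ \text{ on }\partial K,\label{f2}\\
f(1,\dots,1)=1,\qquad f\text{ is homogeneous of degree one}.\label{f3}
\end{gather}
We shall use the following elementary consequences:
\begin{gather}
\min\lambda_i\le f=\sum f_i\lambda_i\le\frac1n\sum\lambda_i,\qquad f_i\ge f_j\ \text{ if }\lambda_i\le\lambda_j,\label{f4}\\
\{\lambda\in K: f(\lambda)\ge a,\ \max\lambda_i\le b\}\ \text{ is compact for all }a,b>0.\label{compact}
\end{gather}

Call a $C^2$ function $u$ \emph{admissible} if $u>0$ and $D^2(u^2+|x|^2)>0$. By a result of Guan, Spruck and Szapiel, only graphs of such functions need be considered.

\begin{theorem}[\cite{GSZ09}]\label{graph}
A complete locally strictly convex $C^2$ hypersurface of $\HH^{n+1}$ whose asymptotic boundary is compact in $\R^n$ is the graph of an admissible function on a bounded domain, and this function tends to zero at the boundary.
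\end{theorem}

Put $w=\sqrt{1+|Du|^2}$ and $F=f(\ka[u])$. Up to reparametrization, \eqref{flow} is the equation
\begin{equation}\label{eq}
u_t=uw(F-\sigma)
\end{equation}
with the conditions
\begin{equation}\label{data}
u(\cdot,0)=u_0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega\times[0,\infty).
\end{equation}
Our purpose is to prove the main theorem of \cite{X11} in the following form.

\begin{theorem}\label{main}
Assume \eqref{f1}--\eqref{f3}. Let $u_0\in C^\infty(\Omega)\cap C^{1,1}(\ol\Omega)$ be admissible in $\Omega$, with $u_0=0$ on $\partial\Omega$ and $f(\ka[u_0])>\sigma$. Then \eqref{eq}--\eqref{data} has an admissible solution $u\in C^\infty(\Omega\times[0,\infty))\cap C^0(\ol\Omega\times[0,\infty))$, whose graphs solve \eqref{flow}, with the following properties.
\begin{enumerate}
\item[(i)] Let $T<\infty$. Then $u\in W^{2,1}_p(\Omega\times(0,T))$ for all $p\le\infty$, both $u(\cdot,t)$ and $u^2(\cdot,t)$ belong to $C^{1,1}(\ol\Omega)$, and
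\begin{equation}\label{bounds}
|\ka[u]|+u|D^2u|+w\le C\quad\text{in }\Omega\times[0,T].
\end{equation}
\item[(ii)] The constant $C$ is independent of $T$ if
\begin{equation}\label{trans}
Du_0\ne0\quad\text{everywhere on }\partial\Omega .
\end{equation}
\item[(iii)] As $t\to\infty$, $u$ converges uniformly to an admissible $\tilde u\in C^\infty(\Omega)\cap C^1(\ol\Omega)$ with $f(\ka[\tilde u])=\sigma$.
\item[(iv)] If
\begin{equation}\label{uniq}
\sum f_i>\sum f_i\lambda_i^2\quad\text{in }K\cap\{0<f<1\},
\end{equation}
then the graph of $\tilde u$ is the only complete locally strictly convex hypersurface with $f(\ka)=\sigma$ and asymptotic boundary $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two points in the wording of \cite[Theorem 1.2]{X11} need correction. First, the $W^{2,1}_p$ assertion must be read on finite time intervals, since $u\ge u_0$. Second, \eqref{trans} is not listed there, although it is used in \cite[Section 7]{X11} through the inequality $u_0^\ep\ge\ep+a_1x_n$ with $a_1>0$. Without it the bounds independent of time are false, as we show in Section~\ref{Ex}. Every other assertion is proved here without \eqref{trans}. We do not need the hypothesis of \cite{X11} on the limit of $f$ as one variable tends to infinity, and we do not need \eqref{uniq} for convergence.
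\end{remark}

The proof in \cite{X11} follows the elliptic theory of \cite{GSZ09,GS10}. It solves a Dirichlet problem with boundary value $\ep$. This requires a maximum principle for the gradient, boundary estimates for second derivatives, a treatment of the corner $\partial\Omega\times\{0\}$, and a global curvature estimate in which the indices are divided into three classes.

We remove the boundary instead. Embed $\ol\Omega$ in a large flat torus $\TT$, extend $u_0$ by zero, and smooth the function $\max\{u_0,\ep\}$. The resulting periodic flows are controlled by the following local estimate.

\begin{theorem}\label{local}
Let $u$ be a smooth admissible solution of \eqref{eq} on $\ol B_R(y)\times[0,T]$ with $F\ge\sigma$. Suppose that $u\ge\theta R$, $w\le1/\theta$ and $\ka_1(\cdot,0)\le1/\theta$ for some $\theta>0$. Then
\[
\eta^2\ka_1\le C\quad\text{wherever}\quad \eta:=\frac{R^2-|x-y|^2-u^2}{Ru}>0 .
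\]
The constant $C$ depends only on $\theta$, $f$ and a positive lower bound for $\sigma$.
\end{theorem}

Together with convexity, this reduces \eqref{bounds} to the height estimate $u\le Cu_0$, which follows by comparison with spheres.

Several ideas are borrowed. Theorem~\ref{local} is an estimate of Pogorelov type, modelled on that of Sheng, Urbas and Wang \cite{SUW04}; see Sui and Sun \cite{SS21} for an elliptic version in $\HH^{n+1}$. For the stationary problem, Guan, Spruck and Xiao \cite{GSX14} proved an interior estimate with a power of $u$ as cutoff, and Smith \cite{S24} gave a geometric existence proof based on the propagation of singularities. Complete Euclidean flows are built from local estimates and approximations without boundary in \cite{SaS14,CD16,CDKL16}. The use of convexity to bound the gradient goes back to \cite{RS94}, and spherical barriers appear in \cite{GSZ09,LX10}. Our uniqueness argument is essentially that of \cite{GS10}, where it is traced to an idea of Schlenker.

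Sections \ref{For} and \ref{Evo} collect formulas. The gradient and curvature estimates occupy Sections \ref{Gra} and \ref{Cur}, and the periodic flows are studied in Section~\ref{App}. Sections \ref{Lon}--\ref{Uni} complete the proof of Theorem~\ref{main}. The example in Section~\ref{Ex} is independent of that proof.

\section{Formulas for vertical graphs}\label{For}

The principal curvatures of the graph of $u>0$, for the upward normal $N=u(-Du,1)/w$, are the eigenvalues of
\begin{equation}\label{A}
\frac1w\big(I+u\,\gamma D^2u\,\gamma\big)=\frac1{2w}\,\gamma D^2(u^2+|x|^2)\gamma,\qquad \gamma=(I+Du\otimes Du)^{-1/2}.
\end{equation}
Thus $u$ is admissible exactly when $\ka[u]\in K$. With $\nu=1/w$, and using the operator norm,
\begin{equation}\label{D2}
w^{-3}u|D^2u|\le\max_i|\ka_i-\nu|\le u|D^2u| .
\end{equation}
For a Euclidean sphere with center $(y,H)$ and radius $R$, \eqref{A} gives
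\begin{equation}\label{sphere}
\ka_i=H/R\ \text{ on the lower half},\qquad \ka_i=-H/R\ \text{ on the upper half}.
\end{equation}
Equation \eqref{eq} is invariant under $u\mapsto R^{-1}u(y+Rx,t)$. On admissible functions it is parabolic and concave in $D^2u$. We use two standard facts about such equations.

\begin{enumerate}
\item[(P1)] Smooth admissible data on a torus have a unique smooth admissible solution for a short time \cite[Chapter 2]{G06}.
\item[(P2)] Let $u$ be a smooth solution in $D\times[0,T)$. Suppose that $u$, $1/u$ and $w$ are bounded and that $\ka[u]$ stays in a compact subset of $K$. If $D'\Subset D$, then every derivative of $u$ is bounded on $D'\times[0,T)$ in terms of these bounds, $f$, $D'$, $D$ and local norms of $u(\cdot,0)$, independently of $T$. These are the Evans--Krylov and Schauder estimates, including their versions at the initial time \cite{K87,L96,W92}.
\end{enumerate}
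By \eqref{compact}, the curvature hypothesis of (P2) holds whenever $F\ge\sigma$ and $\ka_1\le C$.

\section{Evolution equations}\label{Evo}

Let $g$, $h$ and $\na$ be the induced hyperbolic metric, second fundamental form and connection. Regard $F$ as a function of $h_i^j$, with derivatives $F^{ij}$ and $F^{ij,kl}$. We compute in an orthonormal frame in which $h_{ij}=\ka_i\delta_{ij}$ at the point considered, and set
\[
\cL=\partial_t-F^{ij}\na_{ij},\qquad S=\sum f_i,\qquad Q=\sum f_i\ka_i^2,\qquad q=\frac1{uw}.
\]
In $\cL$ the time derivative is always taken along the normal trajectories. (In \cite{X11} the height is differentiated at fixed $x$, and the resulting formulas differ from ours.)

Derivatives of $\ka_1$ at a point mean those of $h(\xi,\xi)/g(\xi,\xi)$, where $\xi$ is the first frame vector, extended by radial parallel transport and independently of $t$. This smooth function touches $\ka_1$ from below, so it may replace $\ka_1$ at a maximum.

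\begin{lemma}
Let $\psi$ be $1/z$ or $(|x-y|^2+z^2+m)/z$, where $y\in\R^n$ and $m\in\R$, and let $\psi_N$ be its derivative along $N$. On a solution of \eqref{eq},
\begin{align}
\cL\psi&=-S\psi-\sigma\psi_N,\label{Lpsi}\\
\cL q&=Qq-(2F-\sigma)/u,\qquad \na_iq=\ka_i\na_i(1/u),\label{Lq}\\
\cL F&=(Q-S)(F-\sigma),\label{LF}\\
\cL\ka_1&\le(Q+S)\ka_1-\sigma\ka_1^2-(2F-\sigma)-\frac2{\ka_1}\sum(f_i-f_1)(\na_i\ka_1)^2.\label{Lk}
\end{align}
\end{lemma}

\begin{proof}
In the hyperboloid model, $X$ and $N$ are vectors in Minkowski space, and
\[
\na_{ij}X=g_{ij}X+h_{ij}N,\qquad \na_iN=-h_i^j\na_jX,\qquad \dot N=-\na F+(F-\sigma)X .
\]
The Codazzi equations give $F^{ij}\na_{ij}N=-\na F-FX-QN$. Hence
\[
\cL X=-SX-\sigma N,\qquad \cL N=QN+(2F-\sigma)X .
\]
Each $\psi$ is a linear function of $X$, and $\psi_N$ is the same linear function of $N$. Since $(1/z)_N=-q$, we obtain \eqref{Lpsi} and \eqref{Lq}.

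The variation formula
$\partial_th_i^j=\na_i\na^jF+(F-\sigma)(h_i^kh_k^j-\delta_i^j)$
gives \eqref{LF}. Combined with the commutation formula $\na_{11}h_{ii}-\na_{ii}h_{11}=(\ka_i\ka_1-1)(\ka_i-\ka_1)$, it also gives
\[
\cL\ka_1=F^{ij,kl}\na_1h_{ij}\na_1h_{kl}+(Q+S)\ka_1-F(\ka_1^2+1)+(F-\sigma)(\ka_1^2-1).
\]
Finally, concavity, the formula for the second derivative of a symmetric function of eigenvalues \cite{A94,G96}, and the Codazzi equations yield
\[
-F^{ij,kl}\na_1h_{ij}\na_1h_{kl}\ge2\sum_{\ka_i<\ka_1}\frac{f_i-f_1}{\ka_1-\ka_i}(\na_ih_{11})^2\ge\frac2{\ka_1}\sum_i(f_i-f_1)(\na_ih_{11})^2 .\qedhere
\]
\end{proof}

\section{Gradient estimates}\label{Gra}

An admissible graph over $\R^n$ lies above each of its tangent totally geodesic hemispheres. This gives both a gradient bound and a ball on which to apply Theorem~\ref{local}.

\begin{lemma}\label{hemi}
Let $u$ be admissible on $\R^n$, and suppose $u\le\rho$, where $\rho$ has Lipschitz constant $L\ge1$. Put $\mu=1/(9L^2)$. Fix $x$, and let $y=x+uDu(x)$ and $R=uw(x)$. Then
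\[
\rho\ge\mu R\quad\text{on }\ol B_{(1+\mu)R}(y).
\]
In particular, $w\le\rho/(\mu u)$ everywhere.
\end{lemma}

\begin{proof}
The convex function $u^2+|\cdot-y|^2$ has a critical point at $x$, with value $R^2$. So it is at least $R^2$ everywhere, and $\rho\ge u\ge R\sqrt\mu$ on $\ol B_{(1-\mu)R}(y)$. On $\ol B_{(1+\mu)R}(y)$ we deduce that $\rho\ge(\sqrt\mu-2L\mu)R=R/(9L)\ge\mu R$. This ball contains $x$.
\end{proof}

\section{$C^2$ local estimates}\label{Cur}

\begin{proof}[Proof of Theorem~\ref{local}]
We may assume $y=0$ and $R=1$. On $\{\eta\ge0\}$ we have $\theta\le u\le1$ and $\theta\le q\le1/\theta$. Moreover $\eta$, $1/z$ and their ambient hyperbolic gradients are bounded there in terms of $\theta$. This set does not meet $\partial B_1\times[0,T]$. Consider a point where
\[
W=\frac{\eta^2\ka_1}{q-\theta/2}
\]
attains a positive maximum over it. It suffices to bound $\eta\ka_1$ at this point, so we may assume $t>0$.

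Let $\alpha$, $\beta$ and $\zeta$ be the gradients of $\log\ka_1$, $\log\eta$ and $\log(q-\theta/2)$. Then
\[
\alpha+2\beta=\zeta,\qquad |\beta|\le C/\eta,\qquad |\zeta|\le C\ka_1 .
\]
Since $\cL\log v=v^{-1}\cL v+\sum f_i(\na_i\log v)^2$, formulas \eqref{Lk}, \eqref{Lpsi} and \eqref{Lq} give, with $c=\theta^2/2$,
\begin{align*}
\cL\log\ka_1&\le Q+S-\sigma\ka_1+\sum(2f_1-f_i)\alpha_i^2,\\
2\cL\log\eta&\le-2S+C/\eta+2\sum f_i\beta_i^2,\\
-\cL\log(q-\theta/2)&\le-(1+c)Q+CF-\sum f_i\zeta_i^2 .
\end{align*}
The left sides add up to $\cL\log W\ge0$. Using $2\beta_i^2-\alpha_i^2-\zeta_i^2=-2(\zeta_i-\beta_i)^2$ and $f_i\ge f_1$, we get
\[
\sigma\ka_1+cQ\le CF+\frac C\eta+2f_1\big(|\zeta-2\beta|^2-|\zeta-\beta|^2\big).
\]
The last term equals $f_1(6|\beta|^2-4\beta\cdot\zeta)$, and $f_1\le Q/\ka_1^2$. Therefore
\[
\sigma\ka_1+cQ\le CF+\frac{C(\ka_1+Q)}{\eta\ka_1}+\frac{CQ}{(\eta\ka_1)^2}.
\]
So either $\eta\ka_1\le C$, or
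\[
\ka_1+Q\le CF .
\]
In the second case $Q\ge\ka_nF$ gives $\ka_n\le C$. Also $f(\ka/\ka_1)\ge1/C$, so \eqref{compact} gives $\ka_1\le C\ka_n$. Thus $\eta\ka_1\le C$ in both cases.
\end{proof}

\begin{corollary}\label{global}
Let $u$ be a smooth admissible solution of \eqref{eq} on $\R^n\times[0,T]$ with $F\ge\sigma$ and $u\le\rho(x)$, where $\rho$, $L$, $\mu$ are as in Lemma~\ref{hemi}. Let $\delta>0$, and suppose that
\[
\rho\le\Lambda u(\cdot,0)\quad\text{and}\quad\ka_1(\cdot,0)\le\Lambda\qquad\text{on }\{\rho\ge\mu\delta\}.
\]
Then $w+\ka_1\le C$ wherever $u\ge\delta$. The constant depends only on $L$, $\Lambda$, $f$ and a positive lower bound for $\sigma$.
\end{corollary}

\begin{proof}
On $\{\rho\ge\mu\delta\}\times[0,T]$ we have $u\ge\rho/\Lambda$, because $u_t\ge0$. Hence $w\le\Lambda/\mu$ there. Fix $(x,t)$ with $u(x,t)\ge\delta$, and take $y$ and $R\ge\delta$ from Lemma~\ref{hemi} at this point. On $\ol B_{(1+\mu)R}(y)\times[0,T]$ we then have $\rho\ge\mu R\ge\mu\delta$, so $u\ge\mu R/\Lambda$. Theorem~\ref{local} applies to this ball with $\theta=\mu/(2\Lambda)$. At $(x,t)$ its cutoff is
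\[
\eta=\frac{(1+\mu)^2R^2-R^2}{(1+\mu)Ru}\ge\mu .\qedhere
\]
\end{proof}

\section{The approximate flow}\label{App}

Functions on $\ol\Omega$ that vanish on $\partial\Omega$ are extended by zero to $\TT$. Functions on $\TT$ are also regarded as periodic functions on $\R^n$.

\subsection{Existence}
Fix a smooth convex function $\chi$ with $\chi(s)=1$ for $s\le1/2$ and $\chi(s)=s$ for $s\ge2$. Then $0\le\chi'\le1$. The function $u_0^\ep=\ep\chi(u_0/\ep)$ is smooth on $\TT$, equals $u_0$ where $u_0\ge2\ep$, and satisfies $\max\{u_0,\ep\}\le u_0^\ep\le u_0+\ep$.

Let $M_0=\sup_\Omega|D^2u_0|$ and let $\ep$ be small. Where $0<u_0\le2\ep$ we have $u_0^\ep\le2\ep$, $|Du_0^\ep|\le|Du_0|$ and $D^2u_0^\ep\ge-M_0I$. There \eqref{A} gives
\[
\ka_n[u_0^\ep]\ge\frac{1-2M_0\ep}{w[u_0]},\qquad \sigma<\ka_1[u_0]\le\frac{1+2M_0\ep}{w[u_0]} .
\]
Outside $\Omega$ all curvatures of $u_0^\ep$ equal $1$. Hence $u_0^\ep$ is admissible on $\TT$, and
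\[
f(\ka[u_0^\ep])>\sigma_\ep:=\sigma\,\frac{1-2M_0\ep}{1+2M_0\ep}>\frac\sigma2 .
\]

\begin{lemma}
Equation \eqref{eq}, with $\sigma_\ep$ in place of $\sigma$, has a smooth admissible solution $u^\ep$ on $\TT\times[0,\infty)$ with initial value $u_0^\ep$. It satisfies $F\ge\sigma_\ep$ and $u_0^\ep\le u^\ep\le C_0e^t$, with $C_0$ independent of $\ep$.
\end{lemma}

\begin{proof}
Let $[0,T^*)$ be the maximal interval of existence of the admissible solution given by (P1). By \eqref{LF} and the maximum principle, $F\ge\sigma_\ep$, so $u^\ep_t\ge0$. At a spatial maximum $w=1$ and $\ka_1\le1$, so $u^\ep_t\le u^\ep$. This proves the upper bound.

If $T^*<\infty$, then Corollary~\ref{global} with $\rho\equiv C_0e^{T^*}$ and $\delta=\ep$ bounds $w$ and $\ka_1$ on $[0,T^*)$. By \eqref{compact} and (P2), the solution is smooth and admissible up to $T^*$. Then (P1) continues it, a contradiction.
\end{proof}

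\subsection{Height estimates}
One family of spheres supplies all the barriers we need.

\begin{lemma}\label{barrier}
Let $u$ be a smooth admissible solution of \eqref{eq} on $\ol D\times[0,T]$, with $D$ bounded and open. Let $P=|x-y|^2+m$, and let $H(t)>0$ be a smooth function with
\[
H^2>m,\qquad H'+H<\sigma\sqrt{H^2-m}.
\]
If $2Hu\le P$ on the parabolic boundary, then $Hu\le P$ wherever $P<H^2$.
\end{lemma}

\begin{proof}
On $\{P\le H^2\}$ put $b=H-\sqrt{H^2-P}$, so that $P=b(2H-b)$. The graph of $b$ is the lower half of the sphere with center $(y,H)$ and radius $R=\sqrt{H^2-m}$. On the parabolic boundary of $D\times[0,T]$ we have $u<b$ wherever $b$ is defined.

Suppose there is a first contact between $u$ and $b$. It is not on $\{P=H^2\}$, where $b$ has infinite slope. At the contact, therefore, $w=R/(H-b)$, and $F\le H/R$ by \eqref{sphere}. Thus
\[
\frac{-H'b}{H-b}=b_t\le u_t\le\frac{b(H-\sigma R)}{H-b},
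\]
contrary to the hypothesis. So $0<u<b\le H$, and $Hu\le b(2H-b)=P$.
\end{proof}

\begin{proposition}\label{height}
Let $\phi\in C^{1,1}(\ol\Omega)$ satisfy $\phi\ge u_0$ in $\Omega$ and $\phi=0$ on $\partial\Omega$. For each $T$ there is a constant $A$ such that
\[
u^\ep\le A\phi+o(1)\quad\text{uniformly on }\TT\times[0,T]\text{ as }\ep\to0 .
\]
If $D\phi\ne0$ everywhere on $\partial\Omega$, then $A$ is independent of $T$.
\end{proposition}

\begin{proof}
Let $\bar u=\limsup_{\ep\to0}u^\ep(\cdot,T)$. The convex functions $u^\ep(\cdot,T)^2+|x|^2$ are locally uniformly bounded, hence locally equicontinuous. So $\bar u^2+|x|^2$ is convex and continuous, and $u^\ep\le u^\ep(\cdot,T)\le\bar u+o(1)$ uniformly. We must show that $\bar u\le A\phi$.

For $y\in\TT\setminus\ol\Omega$, apply Lemma~\ref{barrier} on a ball $B_r(y)$ that misses $\ol\Omega$, with
\[
m=\ep,\qquad H=\tfrac12\min\{1,r^2/C_0\}\,e^{-t}.
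\]
It gives $u^\ep(y,T)\le\ep/H(T)$ for small $\ep$. Thus $\bar u=0$ outside $\Omega$. For $x_0\in\Omega$, convexity of $\bar u^2+|x-x_0|^2$ now gives $\bar u(x_0)\le\operatorname{diam}\Omega$. It therefore remains only to treat points $x_0\in\Omega$ where $\phi(x_0)$ is small.

Since $\phi\in C^{1,1}(\ol\Omega)$, there is $M>0$, independent of $x_0$, such that
\[
P:=|x-x_0|^2+\frac{\phi(x_0)+D\phi(x_0)\cdot(x-x_0)}M\ \ge\ \frac\phi M+\frac12|x-x_0|^2>0\quad\text{on }\ol\Omega .
\]
This $P$ has the form required in Lemma~\ref{barrier}, with
\[
m=\frac{\phi(x_0)}M-\frac{|D\phi(x_0)|^2}{4M^2}.
\]
If $H\le1/(4M)$ and $\ep$ is small, then $2Hu^\ep\le P$ on the parabolic boundary of $\Omega\times[0,T]$, because $u_0^\ep\le\phi+\ep$ and $\bar u=0$ on $\partial\Omega$. Taking $H=e^{-t}/(4M)$, we obtain
\[
\bar u(x_0)\le\frac{\phi(x_0)}{MH(T)}\qquad\text{if }\phi(x_0)<MH(T)^2 .
\]
If $D\phi\ne0$ on $\partial\Omega$, there is $r>0$ such that $m\le-r^2$ whenever $\phi(x_0)$ is small. We may then use the constant $H=\min\{1/(4M),\sigma r/2\}$ instead, and the bound does not involve $T$.
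\end{proof}

\section{Long time existence}\label{Lon}

We now prove the existence assertion of Theorem~\ref{main}, together with (i) and (ii). Take $\phi$, $T$ and $A$ as in Proposition~\ref{height}. Let $L\ge1$ be a Lipschitz constant of $A\phi$, and let $\mu=1/(9L^2)$. Given $\delta>0$, set $\rho=A\phi+\mu\delta/2$. The set $\Omega'=\{\rho\ge\mu\delta\}$ is compact in $\Omega$, and $\rho\le2A\phi$ on it. For small $\ep$ we have $u^\ep\le\rho$ on $\TT\times[0,T]$ and $u_0^\ep=u_0$ near $\Omega'$. Corollary~\ref{global} then gives
\begin{equation}\label{key}
w[u^\ep]+\ka_1[u^\ep]\le C\Big(f,\sigma,L,\ \sup_\Omega\ka_1[u_0],\ A\sup_{\Omega'}\frac\phi{u_0}\Big)\quad\text{on }\{u_0\ge\delta\}\times[0,T].
\end{equation}

Choose $\phi=u_0$. Then $C$ is independent of $\delta$, and under \eqref{trans} it is also independent of $T$. By (P2), a subsequence of $u^\ep$ converges in $C^\infty_{\rm loc}(\Omega\times[0,\infty))$ to an admissible solution $u$ of \eqref{eq} with $F\ge\sigma$ and initial value $u_0$. On $\Omega\times[0,T]$ it satisfies $u_0\le u\le Au_0$, which gives \eqref{data}. The bound \eqref{bounds} and assertion (ii) follow from \eqref{key} and \eqref{D2}.

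The parametrization \eqref{flow} is obtained by integrating $\dot x=-(F-\sigma)uDu/w$. On finite time intervals this field is $O(\operatorname{dist}(x,\partial\Omega))$, so it generates diffeomorphisms of $\Omega$ that fix the boundary.

Since \eqref{bounds} bounds $Du$ and $u_t$, the next lemma completes the proof of (i).

\begin{lemma}
$D^2u$ is bounded on $\Omega\times[0,T]$.
\end{lemma}

\begin{proof}
Let $E=\max\{\ka_1-\nu,\ \nu-F\}$, a bounded function. By \eqref{f4}, $|\ka_1-\nu|\le E$ and $\ka_1-\ka_n\le n(\ka_1-F)\le2nE$. So $\ka_i=\nu+O(E)$ for all $i$. Both $\ka$ and $(\nu,\dots,\nu)$ stay in a compact subset of $K$, and hence
\[
F=\nu+O(E),\qquad S=1+O(E),\qquad Q=\nu^2+O(E).
\]
For $\nu=uq$, formulas \eqref{Lpsi} and \eqref{Lq} give
\[
\cL\nu=(Q+S)\nu-\sigma\nu^2-(2F-\sigma)+2\sum f_i(\ka_i-\nu)(\na_i\log u)^2,
\]
where $|\na\log u|\le1$. Thus $\cL\nu$ and $\cL F$ both equal $(\nu^2-1)(\nu-\sigma)+O(E)$, and by \eqref{Lk} the same expression bounds $\cL\ka_1$ from above. Using \eqref{Lpsi} once more, we find $C$ with
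\[
\cL(\ka_1-\nu)\le CE,\qquad \cL(\nu-F)\le CE,\qquad |\cL u^{\pm1}|\le Cu^{\pm1}.
\]
For $\delta>0$, the function $Z=e^{3Ct}(M_0u+\delta/u)$ satisfies $\cL Z\ge2CZ$. It exceeds $E$ at $t=0$, by \eqref{D2}, and also near $\partial\Omega\times[0,T]$. At a first point where $E=Z$ we would have $2CZ\le\cL Z\le CE$, which is impossible. Letting $\delta\to0$ gives $E\le M_0e^{3Ct}u$, and \eqref{D2} finishes the proof.
\end{proof}

\section{Convergence to a stationary solution}\label{Con}

Now let $\phi\ge u_0$ be a large multiple of a smooth defining function of $\Omega$. Then $A$ is independent of $T$. So $u\le A\phi$ for all time, and $u$ increases to a limit $\tilde u$. By \eqref{key} and (P2), all derivatives of $u$ are bounded on compact subsets of $\Omega$, uniformly in time. The convergence is therefore locally smooth, and it is uniform on $\ol\Omega$ because $u\le A\phi$.

By \eqref{compact}, $\tilde u$ is admissible. By \eqref{eq}, $u_t(x,t)$ has a limit as $t\to\infty$, and this limit is zero since $u$ is bounded. Hence $f(\ka[\tilde u])=\sigma$. The following lemma completes the proof of (iii).

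\begin{lemma}\label{angle}
Let $v\in C^2(\Omega)\cap C^0(\ol\Omega)$ be admissible, with $f(\ka[v])=\sigma$ and $v=0$ on $\partial\Omega$. Put $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $\tau=\sigma/\sqrt{1-\sigma^2}$. Then $v/d\to1/\tau$ as $d\to0$, and $v\in C^1(\ol\Omega)$.
\end{lemma}

\begin{proof}
Suppose $\ol B_r(y)$ misses $\partial\Omega$. The function $(|x-y|^2-r^2+v^2)/v$ tends to $+\infty$ at $\partial\Omega$, so it has a minimum $2H$. The graph of $v$ touches, without entering, the ball with center $(y,H)$ and radius $R=\sqrt{r^2+H^2}$. The part of this ball in $\{z>0\}$ is connected and rests on $B_r(y)$. It therefore lies below the graph if $y\in\Omega$, and above it otherwise. By \eqref{sphere}, $\sigma\ge-H/R$ in the first case and $\sigma\le H/R$ in the second. Equivalently, $H\ge-\tau r$ and $H\ge\tau r$, respectively.

Fix $r$ such that $\partial\Omega$ has interior and exterior tangent balls of radius $r$ at every point. For $d(x)<r$, let the balls above increase to the two tangent balls at the boundary point nearest to $x$. Then $|x-y|=r\mp d$, and the two inequalities become
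\[
2r\,|\tau v-d|\le d^2+v^2 .
\]
Since $v\to0$ at the boundary, $v/d\to1/\tau$.

Let $x_k\to x_0\in\partial\Omega$ and $d_k=d(x_k)$, and let $e$ be the inner unit normal at $x_0$. The functions $v_k(\xi)=v(x_k+d_k\xi)/d_k$ converge to $(1+e\cdot\xi)/\tau$ on $\{|\xi|<1\}$. Since the functions $v_k^2+|\xi|^2$ are convex and have a smooth limit, their gradients converge too. Thus $Dv(x_k)\to e/\tau$.
\end{proof}

\section{Uniqueness}\label{Uni}

We prove (iv). Let $\Sigma_1$ and $\Sigma_2$ be two hypersurfaces as in the statement. The only bounded domain with boundary $\partial\Omega$ is $\Omega$. So by Theorem~\ref{graph} they are the graphs of admissible functions $v_1,v_2$ on $\Omega$. By Lemma~\ref{angle}, $v_1/v_2\to1$ at $\partial\Omega$.

The set $\mathcal K=\HH^{n+1}\setminus\{x\in\Omega,\ z<v_1(x)\}$ is closed, connected and locally convex, hence convex. Suppose that $v_2<v_1$ somewhere. The hyperbolic distance from $(x,v_2(x))$ to $\mathcal K$ is at most $|\log(v_1/v_2)|$, so it attains a positive maximum $s$. At that point $\Sigma_2$ touches the parallel hypersurface $\{\operatorname{dist}(\cdot,\mathcal K)=s\}$ from its convex side.

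Along a normal geodesic leaving $\mathcal K$, the principal curvatures of the parallel hypersurfaces are positive and satisfy $\ka_i'=1-\ka_i^2$. By \eqref{uniq}, $f(\ka)'=\sum f_i(1-\ka_i^2)>0$ whenever $f<1$. Since $f(\ka(0))=\sigma$, we get $f(\ka(s))>\sigma$. But the contact gives $\sigma=f(\ka[\Sigma_2])\ge f(\ka(s))$. This contradiction shows that $v_2\ge v_1$, and by symmetry $v_1=v_2$. Theorem~\ref{main} is proved. \qed

\section{Tangential initial data}\label{Ex}

We close by showing that \eqref{trans} cannot be dropped from (ii). The function $f$ below satisfies every hypothesis of \cite{X11}, including \eqref{uniq}.

\begin{proposition}
Let $n=2$ and $f=\sqrt{\lambda_1\lambda_2}$, and let $\Omega$ and $\sigma$ be arbitrary. There is $u_0\in C^\infty(\ol\Omega)$, satisfying the assumptions of Theorem~\ref{main}, for which no admissible classical solution of \eqref{eq}--\eqref{data} has $w$ and $\ka_1$ bounded on $\Omega\times(0,\infty)$.
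\end{proposition}

\begin{proof}
Choose disjoint closed discs $D_k\subset\Omega$ whose centers $x_k$ converge to a point of $\partial\Omega$. With $r=|x-x_k|$ and $0<a\le k$, consider
\[
b=ar\cos\big(\delta_k\log(r/r_k)\big)\quad\text{on the annulus }\ \mathcal A_k=\{\delta_k|\log(r/r_k)|<\pi/2\}.
\]
It vanishes on $\partial\mathcal A_k$, and $b'=b/r+O(k\delta_k)$, $rb''=O(k\delta_k)$. By \eqref{A} its principal curvatures are
\[
\frac{1+bb''/w^2}w=\frac{1+O(k^2\delta_k)}w,\qquad \frac{1+bb'/r}w=w\big(1+O(k^2\delta_k)\big).
\]
Fix $\delta_k$ so small that $b$ is admissible with $f(\ka[b])>(1+\sigma)/2$ for all $a\le k$. Then fix $r_k$ so small that $\mathcal A_k\subset D_k$. With $a=ke^{(1-\sigma)(t-T_k)/2}$, the function $b$ is a strict subsolution of \eqref{eq} for $t\le T_k$.

Take $\phi\in C^\infty(\R^2)$ with $\phi\ge0$ and small $C^2$ norm, vanishing exactly on the closed set $(\R^2\setminus\Omega)\cup\{x_1,x_2,\dots\}$. Choose $T_k>0$ so large that $b(\cdot,0)<\phi$ on $\ol{\mathcal A_k}$. Let $u_0=\phi+\sum\phi_k$, where $0\le\phi_k\in C_c^\infty(D_k)$ and $0<\phi_k(x_k)\le r_ke^{-kT_k}$. We take the $\phi_k$ so small that the series converges in $C^\infty$ and has small $C^2$ norm. Then $u_0>0$ in $\Omega$ and all $\ka_i[u_0]$ are close to $1$, so $u_0$ satisfies the assumptions.

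Suppose a solution has $w,\ka_1\le C$ for all time. Then $u_t\le C^2u$, so $u(x_k,T_k)\le r_k$ for $k\ge C^2$. On the other hand, comparison with $b$ gives $u(x,T_k)\ge kr_k$ when $|x-x_k|=r_k$. Hence $\sup|Du(\cdot,T_k)|\ge k-1$ for all large $k$, a contradiction.
\end{proof}

\end{document}
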